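\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title[Fuglede's conjecture in $\mathbb{F}_2^8$]{Fuglede's conjecture holds in $\mathbb{F}_2^8$, and every tile of $\mathbb{F}_2^9$ is spectral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $d\le8$ a nonempty subset of $\F_2^d$ is spectral if and only if it tiles by translations, and that it then has a tiling complement which is a subspace. The last assertion is false for every $d\ge9$. Kadowaki recently established the equivalence for $d\le7$ by scanning the Hadamard matrices of order $32$; our proof needs neither a computer nor a classification of Hadamard matrices. We also show that every tile of $\F_2^9$ is spectral, and we construct a tile of $\F_2^{11}$ with no spectrum, lowering the dimension $13$ obtained by Fan and Kadir. In every dimension, a spectral set of density at least $1/4$ tiles. Each direction of the conjecture for binary vector spaces now remains open in exactly one dimension.
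\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $E$ be a nonempty subset of a finite abelian group $G$. One calls $E$ \emph{spectral} when some characters of $G$ restrict to an orthogonal basis of $L^2(E)$. One calls $E$ a \emph{tile} when its translates by the elements of some $T\subseteq G$ partition $G$; this is written $E\oplus T=G$, and $T$ is a \emph{complement} of $E$. Fuglede \cite{Fug74} conjectured that the analogous two properties of domains in $\mathbb{R}^d$ are equivalent. Both implications were refuted by way of finite groups, first in \cite{Tao04,KM06} and most recently, in the plane, in the preprint \cite{Zha26}.

The conjecture is true in $\F_p^2$ \cite{IMP17}, and its general theory in $\F_p^d$ was set up by Aten et al.\ \cite{AAB17}. For $p=2$, Ferguson and Sothanaphan \cite{FS20} verified it for $d\le6$ and found a spectral subset of $\F_2^{10}$ that is not a tile. Kadowaki \cite{Kad26} proved it for $d=7$. In $\F_2^8$ his work leaves open the tiles of size $16$ and the spectral sets of sizes $32$ and $64$, and for the last of these his method would need information on Hadamard matrices of order $64$ \cite[Remark~7.2]{Kad26}. The lowest binary dimension in which we know of an earlier tile without a spectrum is $13$; that example is due to Fan and Kadir, as reported in \cite[Section~1]{Kad26}.

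Our main result settles $d=8$ in a stronger form, which is valid in no higher dimension. As in \cite{CLVZ96}, a \emph{linear tile} is a set having a linear subspace as a complement.

\begin{theorem}\label{thm:main}
Let $d\le8$. For a nonempty set $E\subseteq\F_2^d$ the following are equivalent:
\begin{enumerate}
\item $E$ is spectral;
\item $E$ is a tile;
\item $E$ is a linear tile.
\end{enumerate}
For every $d\ge9$ some subset of $\F_2^d$ satisfies \textup{(1)} and \textup{(2)} but not \textup{(3)}.
\end{theorem}

For the implication from tiling to spectrality we go further from both sides.

\begin{theorem}\label{thm:tiles}
If $d\le9$, every tile of $\F_2^d$ is spectral. If $d\ge11$, there is a tile of $\F_2^d$ with $128$ elements that is not spectral.
\end{theorem}

We do not decide whether spectral subsets of $\F_2^9$ tile, nor whether tiles of $\F_2^{10}$ are spectral. Remark~\ref{rem:open} records what is left.

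\emph{Tiles are spectral.} Suppose that a subspace $V$ packs with $E$ and that $E+V$ fills half of the space. If $|E|\le32$, we show that $V$ extends to a complement of $E$ unless the Fourier support of $E$ contains three vectors that are orthogonal to $V$ and sum to zero (Lemma~\ref{lem:extend}). When $E$ has a sixteen-point complement $T$ and $d\le9$, a short additive relation in $T$ supplies either a subspace complement or a subspace $V$ for which no such vectors exist.

\emph{Spectral sets tile.} A third-moment identity, in the spirit of Rosenfeld's trace argument for almost orthogonal lines \cite{Ros91}, handles large spectral sets in all dimensions.

\begin{theorem}\label{thm:quarter}
Every spectral set $E\subseteq\F_2^d$ with $|E|\ge2^{d-2}$ is a linear tile.
\end{theorem}

For $|E|\ge2^{d-1}$ this is in \cite{AAB17}. The main work concerns spectral sets of size $32$ in $\F_2^8$. If more than half of a spectrum lies in a flat of codimension two, Lemma~\ref{lem:extend} applies. Otherwise the Fourier transform of the spectrum has very few large values, and we analyse the possibilities using a cubic form attached to the pair.

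\emph{Counterexamples.} Both examples consist of eight layers, each a complement of one fixed tile. Stacking complements in this way is the device of Kolountzakis and Matolcsi \cite{KM06}; see also \cite{FMM06}. Our layers come from the switching operation familiar from the theory of perfect codes \cite{EV94}. The final contradiction is a parity argument of the kind used by Mermin \cite{Mer93} for the Kochen--Specker theorem.

\emph{Dependencies.} Beyond elementary Fourier analysis, the equivalence in Theorem~\ref{thm:main} rests on two classical facts about codes: the uniqueness of the perfect code of length seven \cite{MS77}, and the list of small weights in Reed--Muller codes \cite{KT70}. In dimension nine we use two further results. One is Kadowaki's theorem that tiles of density at least $1/8$ are spectral \cite[Corollary~3.4]{Kad26}, which is proved by hand. The other is the computer-assisted theorem of \"Osterg{\aa}rd and Vardy \cite{OV04} on full-rank tilings, which we need only for the sixteen-point tiles of $\F_2^9$.

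\emph{Organization.} Section~\ref{sec:prelim} fixes notation and proves the extension lemma. Section~\ref{sec:tiles} deals with tiles in dimension at most nine. Section~\ref{sec:cardinality} proves Theorem~\ref{thm:quarter} and restricts the sizes of spectral sets, and Section~\ref{sec:thirtytwo} treats size $32$ in $\F_2^8$. The examples are built in Section~\ref{sec:examples}, and Section~\ref{sec:proof} assembles the proofs of Theorems~\ref{thm:main} and~\ref{thm:tiles}.

\section{Preliminaries}\label{sec:prelim}

Let $G=\F_2^d$ and $\chi_u(x)=(-1)^{u\cdot x}$. A \emph{$k$-flat} is a coset of a $k$-dimensional subspace. A \emph{line} is the set of the three nonzero vectors of a two-dimensional subspace. For $A\subseteq G$ we write
\[
W_A(u)=\sum_{a\in A}\chi_u(a),\qquad S(A)=\{u\ne0: W_A(u)\ne0\}.
\]
For a subspace $V$ and a point $p$, orthogonality of characters gives
\begin{equation}\label{eq:poisson}
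|A\cap(p+V^\perp)|=\frac1{|V|}\sum_{v\in V}\chi_v(p)W_A(v).
\end{equation}

A set $B$ with $|B|=|A|$ is a \emph{spectrum} of $A$, and $(A,B)$ is a \emph{spectral pair}, if $(\chi_b(a))_{b\in B,a\in A}$ is a Hadamard matrix. The notion is symmetric in $A$ and $B$ and survives translation of either set. For a spectral pair,
\begin{equation}\label{eq:spectral}
S(A)\cap(B+B)=\emptyset,\qquad S(B)\cap(A+A)=\emptyset .
\end{equation}
We have $A\oplus T=G$ exactly when $|A||T|=|G|$ and $(A+A)\cap(T+T)=\{0\}$, and in that case
\begin{equation}\label{eq:tiling}
S(A)\cap S(T)=\emptyset .
\end{equation}
These facts can be found in \cite[Sections~3 and~4]{AAB17}.

\begin{lemma}\label{lem:basic}
Let $A\subseteq G$ be nonempty.
\begin{enumerate}
\item If $A\oplus N=G$ for a subspace $N$, then $N^\perp$ is a spectrum of $A$.
\item If $A$ lies in a subspace $V$, then $A$ is spectral, a tile, or a linear tile in $G$ if and only if it is so in $V$.
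\item If a linear surjection $\pi\colon G\to G'$ is injective on $A$ and $\pi(A)\oplus T=G'$, then $A\oplus\pi^{-1}(T)=G$.
\item If $A\times\F_2^k$ is a linear tile of $G\times\F_2^k$, then $A$ is a linear tile of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:tiling}, because $S(N)=N^\perp\setminus\{0\}$. Parts (2) and (3) are standard; see \cite[Lemmas~2.1 and~2.2]{Kad26}. In (2) one passes between complements by intersecting with $V$ or by adding a linear complement of $V$, and both operations preserve subspaces. In (4), a subspace complement of $A\times\F_2^k$ meets $\{0\}\times\F_2^k$ trivially, and its projection to $G$ is a complement of $A$.
\end{proof}

The next lemma is known; see \cite{CLVZ96}.

\begin{lemma}\label{lem:small}
Sets with one, two or four elements are linear tiles, and so are tiles having a complement with at most four elements. If $A\oplus T=G$ with $|A|=8$ and $0\in A\cap T$, and $V$ is the span of $A$, then $T\cap V$ is a subspace and $A\oplus(T\cap V)=V$. In particular $A$ is a linear tile.
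\end{lemma}

\begin{proof}
A set of one, two or four points is either a flat or a set of four affinely independent points. In the second case some linear map sends it bijectively onto $\F_2^2$, and Lemma~\ref{lem:basic}(3) applies. If $|T|\in\{1,2,4\}$, then $T+T$ contains a subspace with $|T|$ elements, and this subspace is a complement of every complement of $T$.

Now let $A=\{0,a_1,\dots,a_7\}$. Clearly $A\oplus(T\cap V)=V$. Define $\pi\colon\F_2^7\to V$ by $\pi(e_i)=a_i$. By Lemma~\ref{lem:basic}(3), $\pi^{-1}(T\cap V)$ is a perfect single-error-correcting code of length seven containing $0$. Every such code is a linear Hamming code \cite{MS77}, so its image $T\cap V$ is a subspace.
\end{proof}

\begin{lemma}\label{lem:circuit}
Let $\Sigma$ be a set of nonzero vectors in a binary vector space, containing no line. Then one of the following holds.
\begin{enumerate}
\item Some linear functional equals $1$ on all of $\Sigma$.
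\item For some odd $k\ge5$ there is a subspace $U$ of dimension $k-1$ such that $\Sigma\cap U$ consists of exactly $k$ vectors, which span $U$ and have sum zero.
\end{enumerate}
\end{lemma}

\begin{proof}
If the linear system in (1) has no solution, then an odd number of distinct elements $u_1,\dots,u_k$ of $\Sigma$ sum to zero. Take $k$ minimal. Since $\Sigma$ contains neither $0$ nor a line, $k\ge5$. No proper nonempty subset of the $u_i$ sums to zero, because it or its complement would have odd size. Hence their span $U$ has dimension $k-1$. A nonzero vector $u\in U$ different from all the $u_i$ is a sum of an even number $j\le k-3$ of them. If $u$ were in $\Sigma$, we would have $j+1<k$ elements of $\Sigma$ with sum zero, against minimality.
\end{proof}

\begin{lemma}[Extension]\label{lem:extend}
Let $A\subseteq G$, and let $V$ be a subspace with $V\cap(A+A)=\{0\}$ and $|G/V|=2|A|\le64$. If $S(A)\cap V^\perp$ contains no line, then $A$ is a linear tile.
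\end{lemma}

\begin{proof}
Let $F\colon G/V\to\{\pm1\}$ equal $1$ on the image of $A$ and $-1$ elsewhere, and put $\Sigma=S(A)\cap V^\perp$. The image of $A$ is half of $G/V$, so
\[
F=\sum_{u\in\Sigma}c_u\chi_u,\qquad c_u=W_A(u)/|A|\ne0 .
\]
Apply Lemma~\ref{lem:circuit} to $\Sigma$. In case (1) there is $t\in G$ with $u\cdot t=1$ for all $u\in\Sigma$. Then $F(x+t)=-F(x)$, and $V+\{0,t\}$ is a complement of $A$.

Suppose that case (2) holds, with $\Sigma\cap U=\{u_1,\dots,u_k\}$. The group $U^\perp/V$ has at most $64/2^{k-1}\le4$ elements. Averaging $F$ over its cosets gives the function $\sum_ic_{u_i}\chi_{u_i}$, whose values therefore lie in $\{0,\pm\frac12,\pm1\}$. The vector $(\chi_{u_i}(x))_{i\le k}$ runs through all sign vectors with product $1$. As $k$ is odd, every sign vector or its negative has product $1$. Thus all the sums $\sum_i\pm c_{u_i}$ lie in $\{0,\pm\frac12,\pm1\}$. But passing from $-\sum_i|c_{u_i}|$ to $\sum_i|c_{u_i}|$ one sign at a time produces $k+1\ge6$ distinct sums, a contradiction.
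\end{proof}

\section{Tiles in dimension at most nine}\label{sec:tiles}

\begin{proposition}\label{prop:complement16}
Let $d\le9$ and $E\oplus T=\F_2^d$ with $|T|=16$. Then $E$ is a linear tile.
\end{proposition}

\begin{proof}
Since $\binom{16}3=560>2^d$, two different three-element subsets of $T$ have the same sum. Their symmetric difference consists of four or six points with sum zero.

Suppose that no four distinct points of $T$ sum to zero, and let $t_1,\dots,t_6\in T$ be distinct with sum zero. The sums of an even number of the $t_i$ form a subspace $N$. Its nonzero elements are the fifteen distinct vectors $t_i+t_j$, $i<j$. Thus $|N|=16$ and $N\subseteq T+T$, so $E\oplus N=\F_2^d$.

In the remaining case $T$ contains a $2$-flat, so some $3$-flat $p+V$ contains at least five points of $T$. These points and their translates by any $v\in V$ cannot be disjoint, so $V\subseteq T+T$. Hence $V\cap(E+E)=\{0\}$, and $|\F_2^d/V|=2|E|\le64$. If $S(E)\cap V^\perp$ contained a line $L$, then $W_T$ would vanish on $L$ by \eqref{eq:tiling}. By \eqref{eq:poisson} each coset of $L^\perp$ would contain exactly four points of $T$, which is impossible because $p+V\subseteq p+L^\perp$. Lemma~\ref{lem:extend} now applies.
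\end{proof}

\begin{proposition}\label{prop:hyperplane}
Let $E\oplus T=\F_2^d$ with $|E|=16$, and suppose that $T$ lies in an affine hyperplane. Then $E$ is a linear tile.
\end{proposition}

\begin{proof}
We may assume that $0\in T\subseteq H$ for a linear hyperplane $H$. Each coset of $H$ is tiled by $T$ and the part of $E$ lying in that coset. Translating the two parts so that they contain $0$, we obtain eight-point sets $E_0,E_1$ with $E_i\oplus T=H$. Let $V_i$ be the span of $E_i$. By Lemma~\ref{lem:small}, $N_i=T\cap V_i$ is a subspace and $E_i\oplus N_i=V_i$.

Put $N'=N_0+N_1$. Since $N_1\cap V_0\subseteq T\cap V_0=N_0$, we have $N'\cap V_0=N_0$, and likewise $N'\cap V_1=N_1$. So $V_0$ and $V_1$ both have three-dimensional images in $H/N'$. Two subspaces of equal dimension have a common linear complement, which can be built one vector at a time because no vector space is a union of two proper subspaces. Let $N\subseteq H$ be the preimage of such a complement. Then $N+V_i=H$ and $N\cap V_i=N_i$. Hence $E_i\oplus N=H$ for $i=0,1$, and $E\oplus N=\F_2^d$.
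\end{proof}

\begin{proposition}\label{prop:forward}
Let $E$ be a tile of $\F_2^d$ with $d\le9$. Then $E$ is spectral. It is a linear tile except possibly when $d=9$ and $|E|=64$.
\end{proposition}

\begin{proof}
Let $T$ be a complement of $E$. Linear tiles are spectral by Lemma~\ref{lem:basic}(1). If $|E|\le8$ or $|T|\le4$, use Lemma~\ref{lem:small}; if $|T|=16$, use Proposition~\ref{prop:complement16}. If $|T|=8$ and $d\le8$, apply Proposition~\ref{prop:complement16} to the tiling $(E\times\{0\})\oplus(T\times\F_2)=\F_2^{d+1}$, and then Lemma~\ref{lem:basic}(2). This covers all cases with $d\le8$, and leaves two cases with $d=9$.

Let $|E|=16$ and $|T|=32$. \"Osterg{\aa}rd and Vardy \cite{OV04} proved that in every tiling of $\F_2^9$ one of the two factors lies in an affine hyperplane. If $T$ does, Proposition~\ref{prop:hyperplane} applies. If $E$ does, a translate of $E$ tiles a copy of $\F_2^8$, and so is a linear tile.

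Finally, let $|E|=64$. Every tile of $\F_2^d$ with at least $2^{d-3}$ elements is spectral by \cite[Corollary~3.4]{Kad26}, so $E$ is spectral.
\end{proof}

\section{Cardinalities of spectral sets}\label{sec:cardinality}

\begin{lemma}\label{lem:line}
If $B\subseteq\F_2^d$ and $0<|B|<2^{d-1}$, then $S(B)$ contains a line.
\end{lemma}

\begin{proof}
Put $n=2^d$ and $m=|B|$. Let $h$ agree with $W_B$ away from $0$, and set $h(0)=0$. Then $\sum_xh(x)\chi_u(x)=n\one_B(u)-m$, and therefore
\[
\sum_{x,y}h(x)h(y)h(x+y)=\frac1n\sum_u\bigl(n\one_B(u)-m\bigr)^3=m(n-m)(n-2m)\ne0 .
\]
A nonzero term on the left gives a line $\{x,y,x+y\}\subseteq S(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
We may assume $E\ne\F_2^d$. Let $B$ be a spectrum of $E$; then $S(B)\ne\emptyset$. If $|E|\ge2^{d-1}$, let $V=\{0,x\}$ with $x\in S(B)$. Otherwise let $V$ be the span of a line in $S(B)$. In both cases $|E||V|\ge2^d$, and $V\cap(E+E)=\{0\}$ by \eqref{eq:spectral}. Hence $E\oplus V=\F_2^d$.
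\end{proof}

Kadowaki \cite[Remark~4.5]{Kad26} used the Smith normal form to show that spectral subsets of $\F_2^8$ have power-of-two size, and that $48$ and $96$ are the only possible exceptions in $\F_2^9$. Combining his idea with the well-known symmetry of the invariant factors of a Hadamard matrix gives a short proof and removes $96$. Put $\sigma_d(k)=\sum_{i=0}^k\binom di$, with $\sigma_d(-1)=0$.

\begin{proposition}\label{prop:size}
Let $E\subseteq\F_2^d$ be spectral, and write $|E|=m=2^\nu s$ with $s$ odd. Then
\begin{equation}\label{eq:size}
m\le\sigma_d(k)+\sigma_d(\nu-1-k)\qquad(0\le k\le\nu).
\end{equation}
If $d\le9$ and $s>1$, then $d=9$ and $m=48$.
\end{proposition}

\begin{proof}
Let $B$ be a spectrum and $H=(\chi_b(e))_{b\in B,e\in E}$. Regarding coordinates as integers in $\{0,1\}$, and writing $x^I=\prod_{i\in I}x_i$, we have
\[
\chi_b(e)=\prod_i(1-2b_ie_i)=\sum_I(-2)^{|I|}b^Ie^I .
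\]
So the column module of $H$ modulo $2^{k+1}$ lies in a group with $\sigma_d(k)$ generators. Hence at most $\sigma_d(k)$ invariant factors of $H$ have $2$-adic valuation at most $k$. Since $H^{\T}=mH^{-1}$, the multiset of invariant factors is preserved by $f\mapsto m/f$. The number of those with valuation greater than $k$ is therefore at most $\sigma_d(\nu-1-k)$, and \eqref{eq:size} follows.

Let $d=9$ and $s\ge3$. By Theorem~\ref{thm:quarter}, $m<128$, so $\nu\le5$. For $\nu=0,\dots,5$ and $k=\lfloor\nu/2\rfloor$, the right side of \eqref{eq:size} equals $1,2,11,20,56,92$, whereas $3\cdot2^\nu$ equals $3,6,12,24,48,96$. Only $m=48$ is possible. By Lemma~\ref{lem:basic}(2) the same holds for $d\le8$, and there $m=48$ is excluded by $\sigma_8(2)+\sigma_8(1)=46$.
\end{proof}

\section{Spectral sets of size $32$ in $\F_2^8$}\label{sec:thirtytwo}

\begin{theorem}\label{thm:thirtytwo}
Every spectral subset of $\F_2^8$ with $32$ elements is a linear tile.
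\end{theorem}

In this section $G=\F_2^8$, and $(A,B)$ is a spectral pair of size $32$ with $0\in A\cap B$. Put $w_A=W_A/8$ and $w_B=W_B/8$, so that $w_A(0)=w_B(0)=4$. Parseval's identity on $G$ gives
\begin{equation}\label{eq:parseval}
\sum_{u\ne0}w_A(u)^2=\sum_{x\ne0}w_B(x)^2=112 .
\end{equation}
Expanding $\chi_p$ in the orthogonal basis $\{\chi_b\}_{b\in B}$ of $L^2(A)$ gives
\begin{equation}\label{eq:local}
\sum_{b\in B}w_A(p+b)^2=16\qquad(p\in G).
\end{equation}

\subsection{A cubic form}
The form in the next lemma is the usual cubic form of a doubly even code; compare \cite{War90}.

\begin{lemma}\label{lem:cubic}
Suppose that $B$ spans $G$. Then $w_A$ is integer valued, and $c=w_A\bmod2$ is a polynomial function of degree at most three. For every $p\in G$, the function $b\mapsto c(p+b)$ on $B$ is the restriction of an affine function.
\end{lemma}

\begin{proof}
Choose a basis $b_1,\dots,b_8$ of $G$ inside $B$, and let $u_1,\dots,u_8\in\{0,1\}$ be the coordinates of $u$ in this basis. Let $n_I$ be the number of $a\in A$ with $b_i\cdot a=1$ for all $i\in I$. Expanding $\chi_u(a)$ as a product, we get
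\[
W_A(u)=\sum_I(-2)^{|I|}n_Iu^I .
\]
Orthogonality gives $n_I=32,16,8$ for $|I|=0,1,2$. Hence $8$ divides $W_A(u)$, and $c(u)=\sum_{|I|=3}n_Iu^I$ over $\F_2$. With $Q_i(u)=\sum_{|I|=3,\,i\in I}n_Iu^{I\setminus\{i\}}$ we have
\begin{equation}\label{eq:polar}
c(p+u)=c(p)+c(u)+\sum_ip_iQ_i(u)+\sum_iu_iQ_i(p).
\end{equation}
Now $c$ vanishes on $B+B\supseteq B$, and every $Q_j$ vanishes at every $b_i$. Taking $p=b_i$ and $u\in B$ in \eqref{eq:polar} shows that $Q_i$ vanishes on $B$. So for $u\in B$, \eqref{eq:polar} reads $c(p+u)=c(p)+\sum_iu_iQ_i(p)$, which is affine in $u$.
\end{proof}

\subsection{Concentrated spectra}

\begin{lemma}\label{lem:concentrated}
If some $6$-flat contains more than $16$ points of $B$, then $A$ is a linear tile.
\end{lemma}

\begin{proof}
Write the flat as $p+V^\perp$ with $\dim V=2$. For $v\in V$, the character $\chi_v$ is constant on more than half of $B$. So $V\setminus\{0\}\subseteq S(B)$, and $V\cap(A+A)=\{0\}$. Suppose that $S(A)\cap V^\perp$ contains a line $L$. The flat is a union of $16$ cosets of $L\cup\{0\}$, so two points of $B$ have their sum in $L$, contrary to \eqref{eq:spectral}. Lemma~\ref{lem:extend} therefore applies.
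\end{proof}

If $A$ lies in a hyperplane, it is a linear tile by Theorem~\ref{thm:quarter} in dimension seven and Lemma~\ref{lem:basic}(2). For the rest of this section we may therefore assume:
\begin{equation}\label{eq:assume}
\text{$A$ spans $G$, and each $6$-flat contains at most $16$ points of $B$.}
\end{equation}
Call a subset of $B$ a \emph{block} if it has the form $\{b\in B:\varphi(b)=1\}$ for an affine function $\varphi\colon G\to\F_2$. An \emph{octad} is a block with eight points. Let $\omega$ be the number of octads.

\begin{lemma}\label{lem:blocks}
The set $B$ spans $G$, and $w_B(x)\in\{0,\pm1,\pm2\}$ for $x\ne0$. Every nonempty block has at least eight points. Exactly $\omega$ vectors $x$ satisfy $|w_B(x)|=2$. Distinct octads are disjoint, and $\omega\in\{0,1,2,4\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cubic} with the roles of $A$ and $B$ exchanged, $w_B$ is integer valued. If $|w_B(x)|\ge3$ for some $x\ne0$, then an affine hyperplane contains $m\ge28$ points of $B$. Identify this hyperplane with $\F_2^7$. By \eqref{eq:assume}, each of its $127$ nontrivial characters takes each sign at most $16$ times on these points, so its sum over them has absolute value at most $32-m\le4$. Parseval's identity gives $128m-m^2\le127\cdot16=2032$. But $128m-m^2\ge2800$ for $28\le m\le32$. Hence $|w_B(x)|\le2$ for $x\ne0$, and in particular $B$ spans $G$.

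An affine function is thus determined by its block. If its linear part is $x\ne0$, the block has $16\pm4w_B(x)$ points. This gives the lower bound on the size of a block, and a bijection between octads and vectors with $|w_B(x)|=2$. The points of $B$ outside two distinct octads lie in a $6$-flat. There are at most $16$ of them, so the two octads are disjoint. Finally, the complement in $B$ of three disjoint octads is again an octad.
\end{proof}

\subsection{At most two octads}

\begin{lemma}\label{lem:few}
If $\omega\le2$, then $A$ is a linear tile.
\end{lemma}

\begin{proof}
Let $c$ be as in Lemma~\ref{lem:cubic}. Suppose first that $c=0$. By Lemma~\ref{lem:line} there is a two-dimensional subspace $V$ with $V\setminus\{0\}\subseteq S(B)$, so $V\cap(A+A)=\{0\}$. Assume that $S(A)\cap V^\perp$ contains a line $L$. A coset $p+L^\perp$ is a union of $16$ cosets of $V$, so it contains at most $16$ points of $A$. By \eqref{eq:poisson} the number of these points is
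\[
8+2\sum_{u\in L}\chi_u(p)w_A(u).
\]
For a suitable $p$ the three terms of the sum have the same sign, and each has absolute value at least $2$. The number is then at least $20$ or at most $-4$, which is absurd. So there is no such line, and Lemma~\ref{lem:extend} applies.

We now show that $c\ne0$ is impossible. For $u\ne0$ let $r(u)$ be the number of unordered pairs in $B$ with sum $u$. Then $\sum_ur(u)=496$. By \eqref{eq:parseval} and Lemma~\ref{lem:blocks},
\[
256\Bigl(32^2+4\sum_ur(u)^2\Bigr)=\sum_xW_B(x)^4=8^4\,(256+112+12\omega),
\]
so $\sum_ur(u)^2=1216+48\omega\le1312$. Let $M$ be the number of $u$ with $r(u)>0$. Summing $(r(u)-2)(r(u)-3)\ge0$ over these $u$ gives $6M\ge5\cdot496-1312=1168$. Thus $M\ge195$, and \eqref{eq:spectral} yields
\begin{equation}\label{eq:sixty}
|S(A)|\le255-195=60 .
\end{equation}

By Lemma~\ref{lem:cubic}, each set $O_p=\{b\in B:c(p+b)=1\}$ is a block. Suppose that $|w_A(u)|=3$ for some $u$. For every $b\in B$, the block $O_{u+b}$ then contains $b$, and by \eqref{eq:local} it contains at most seven other points. So the octads cover $B$, contradicting $\omega\le2$. Also $|w_A(u)|\ne4$ for $u\ne0$, because $A$ spans $G$. Hence, if $c$ takes the value $1$ exactly $k$ times, \eqref{eq:parseval} gives
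\[
|S(A)|=k+\frac{112-k}4=28+\frac{3k}4 .
\]
By \eqref{eq:sixty}, $k\le42$.

By the theorem of Kasami and Tokura \cite{KT70}, the nonzero weights below $64$ in the Reed--Muller code $\mathrm{RM}(3,8)$ belong to $\{32,48,56\}$. The words of weight $32$ are the indicators of $5$-flats \cite[Chapter~13]{MS77}. So $c$ is the indicator of a coset of a five-dimensional subspace $U$, and the blocks $O_p$ are the intersections of $B$ with the cosets of $U$. Since $0\in B$ and $B$ spans $G$, at least four of these intersections are nonempty. Each of them has at least eight points, so they are four octads. This contradicts $\omega\le2$.
\end{proof}

\subsection{Four octads}

\begin{lemma}\label{lem:four}
If $\omega=4$, then $S(B)\cup\{0\}$ contains a three-dimensional subspace. Consequently $A$ is a linear tile.
\end{lemma}

\begin{proof}
The octads $B_0,\dots,B_3$ partition $B$. Let $x_i$ be the vector with $|w_B(x_i)|=2$ that belongs to $B_i$, so that $\chi_{x_i}$ takes one value on $B_i$ and the opposite value on the rest of $B$. Let $X$ be the span of the $x_i$. The characters $\chi_x$, $x\in X$, are constant on each octad, and up to a global sign they realize every sign pattern on the four octads. Since $B$ spans $G$, we have $|X|=8$.

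Put $f_i=W_{B_i}$. For $y\notin X$, the function $W_B$ takes only the values $0,\pm8$ on $y+X$. Hence all the sums $\pm f_0(y)\pm f_1(y)\pm f_2(y)\pm f_3(y)$ lie in $\{0,\pm8\}$. It follows that $4$ divides each $f_i(y)$ and that $\sum_i|f_i(y)|\in\{0,8\}$. The functions $\phi_i=f_i^2/16$ are well defined on $G/X\cong\F_2^5$, and at each nonzero point of $G/X$ the vector $(\phi_0,\phi_1,\phi_2,\phi_3)$ is a permutation of
\begin{equation}\label{eq:patterns}
(0,0,0,0),\qquad(4,0,0,0)\qquad\text{or}\qquad(1,1,0,0).
\end{equation}

Each $B_i$ lies in a coset of $X^\perp$, the dual of $G/X$. For $u\in X^\perp$ put $\rho_i(u)=|B_i\cap(B_i+u)|$. Then $\sum_{z\in G/X}\phi_i(z)\chi_u(z)=2\rho_i(u)$. Since $\phi_i(0)=4$ and $\rho_i(0)=8$, we obtain
\begin{equation}\label{eq:mass}
\sum_{z\ne0}\phi_i(z)=12,\qquad
\sum_{z\ne0,\ u\cdot z=0}\phi_i(z)=4+\rho_i(u)\quad(0\ne u\in X^\perp).
\end{equation}

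Let $n_i$ be the number of $z\ne0$ with $\phi_i(z)=4$, and put $n=\sum_in_i$. Number the octads so that $n_0$ is largest. By \eqref{eq:mass}, the second pattern in \eqref{eq:patterns} occurs $n$ times and the third occurs $24-2n$ times, while $\phi_0(z)=1$ holds for $12-4n_0$ points $z$. Let $Z$ be the set of nonzero $z\in G/X$ at which the pattern is nonzero and $\phi_0(z)\ne1$. Then
\[
|Z|=(24-n)-(12-4n_0)\ge12 .
\]

\emph{Step 1: $Z$ contains a line.} Suppose not, and apply Lemma~\ref{lem:circuit}. In case (2) we have $k=5$, and $Z$ meets a hyperplane $U$ of $G/X$ in five vectors $z_1,\dots,z_5$ with sum zero. For $z\notin U$ consider the pentagon
\[
z,\quad z+z_1,\quad z+z_1+z_2,\quad z+z_1+z_2+z_3,\quad z+z_5 .
\]
Two cyclically consecutive vertices cannot both lie in $Z$, since together with some $z_i$ they would form a line. So at most two vertices lie in $Z$. Averaging over $z$ gives $|Z\setminus U|\le\frac25\cdot16$, whence $|Z|\le11$, a contradiction.

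In case (1) there is a nonzero $u\in X^\perp$ with $u\cdot z=1$ on $Z$. At every $z\ne0$ with $u\cdot z=0$ we then have $\phi_0=\phi_1+\phi_2+\phi_3\le1$. Summing over these $z$ and using \eqref{eq:mass} gives $\rho_0(u)\ge8$, that is, $B_0+u=B_0$. So $B_0$ consists of four pairs with difference $u$, and it lies in a $4$-flat. Hence some nonzero $z\in G/X$ is orthogonal to all differences of $B_0$. For this $z$ we have $u\cdot z=0$ and $\phi_0(z)=4$, again a contradiction.

\emph{Step 2: lifting the line.} Let $\{z_1,z_2,z_3\}\subseteq Z$ be a line, and let $Y_j$ be the set of elements of $S(B)$ in the coset $z_j$. If the pattern at $z_j$ has an entry $4$, then $Y_j$ is the whole coset. Otherwise $\phi_i(z_j)=\phi_{i'}(z_j)=1$ for two indices $i,i'\in\{1,2,3\}$, and $Y_j=\{y\in z_j:f_i(y)=f_{i'}(y)\}$. This set is a coset of
\[
X_{ii'}=\{x\in X:\chi_x\text{ has the same value on $B_i$ and $B_{i'}$}\}.
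\]
The three groups $X_{ii'}$ are distinct, have index two in $X$, and contain $x_0$. In all cases, therefore, $Y_j+x_0=Y_j$.

We claim that $y_1+y_2+y_3=0$ for some $y_j\in Y_j$. Unless all three $Y_j$ are cosets of the same $X_{ii'}$, we have $Y_1+Y_2+Y_3=X$, and the claim holds. In the exceptional case choose any $y_1\in Y_1$ and $y_2\in Y_2$, and put $y_3=y_1+y_2$. The numbers $f_i(y_j)$ are all $\pm4$. Their product is positive, since otherwise \eqref{eq:poisson} would give a coset containing $(8-12)/4$ points of $B_i$. The same holds for $i'$. As $f_i$ and $f_{i'}$ agree at $y_1$ and $y_2$, they agree at $y_3$, so $y_3\in Y_3$.

The vectors $x_0,y_1,y_2$ span a three-dimensional subspace $N$. Its nonzero elements are $x_0$, the $y_j$ and the $y_j+x_0$, and all of them lie in $S(B)$. By \eqref{eq:spectral}, $N\cap(A+A)=\{0\}$, so $A\oplus N=G$.
\end{proof}

Lemmas~\ref{lem:concentrated}--\ref{lem:four} together prove Theorem~\ref{thm:thirtytwo}. Smaller spectral sets reduce to it by the projection of \cite[Lemma~5.2]{Kad26}.

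\begin{corollary}\label{cor:sixteen}
For every $d$, a spectral set $E\subseteq\F_2^d$ with $|E|\in\{8,16\}$ is a linear tile.
\end{corollary}

\begin{proof}
Let $B$ be a spectrum, assume $0\in E\cap B$, and put $m=|E|=2^t$. The nonzero rows of the binary matrix $(b\cdot e)_{b\in B,e\in E}$ have weight $m/2$, and any two of them overlap in $m/4$ places. Together with the all-ones vector they therefore span a self-orthogonal code. The all-ones vector is not in the row space, because the column of $e=0$ vanishes. So the rank $r$ of the matrix satisfies $r\le m/2-1\le t+3$.

Let the rows of $b_1,\dots,b_r$ be a basis of the row space, and define the surjection $\pi(x)=(b_1\cdot x,\dots,b_r\cdot x)$ onto $\F_2^r$. On $E$, every $\chi_b$ with $b\in B$ is a character of $\F_2^r$ composed with $\pi$. Hence $\pi$ is injective on $E$, and $\pi(E)$ is spectral. View $\pi(E)$ as a subset of $\F_2^{t+3}$. Then $\pi(E)\times\F_2^{5-t}$ is a spectral subset of $\F_2^8$ with $32$ elements. Apply Theorem~\ref{thm:thirtytwo}, and then parts (4), (2) and (3) of Lemma~\ref{lem:basic}.
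\end{proof}

\section{Counterexamples by switching}\label{sec:examples}

Let $q\colon\F_2^k\to\F_2^k$ be a map whose coordinates are quadratic forms. Then $\beta(h,x)=q(h+x)+q(h)+q(x)$ is bilinear, so $K_h=\{\beta(h,x):x\in\F_2^k\}$ is a subspace for every $h$. In $G_0=\F_2^k\times\F_2^k$ put
\begin{align*}
T&=\{(x,q(x)):x\in\F_2^k\},\\
E_h&=\bigl(\{0\}\times(\F_2^k\setminus K_h)\bigr)\cup\bigl(\{h\}\times(q(h)+K_h)\bigr).
\end{align*}
Given eight vectors $h_i\in\F_2^k$, indexed by $i\in\F_2^3$, define
\begin{equation}\label{eq:layers}
E=\bigcup_{i\in\F_2^3}E_{h_i}\times\{i\}\ \subseteq\ G_0\times\F_2^3=\F_2^{2k+3}.
\end{equation}

\begin{lemma}\label{lem:switch}
The set $E$ is a tile with $2^{k+3}$ elements. Suppose that $\sum_i|K_{h_i}|<2^{k+2}$ and that $E$ is spectral. Then there is a map $\alpha\colon\F_2^k\to\F_2^k$ such that
\begin{equation}\label{eq:constraint}
\bigl(\alpha(\lambda)+\alpha(\lambda+\nu)\bigr)\cdot h_i=\nu\cdot q(h_i)
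\qquad(i\in\F_2^3,\ \lambda\in\F_2^k,\ \nu\in K_{h_i}^\perp).
\end{equation}
If $E$ has a spectrum that is a subspace, then $\alpha$ can be taken linear.
\end{lemma}

\begin{proof}
The subspace $\{0\}\times\F_2^k$ is a complement of $T$. We have $q(x)+q(h)\equiv q(x+h)$ modulo $K_h$. So adding $T$ to $\{0\}\times K_h$ and adding $T$ to $\{h\}\times(q(h)+K_h)$ both cover the set $\{(x,y):y+q(x)\in K_h\}$ exactly once. Hence $E_h\oplus T=G_0$ for every $h$, and $T\times\{0\}$ is a complement of $E$.

For $a,\nu\in\F_2^k$ let $I(a,\nu)$ be the set of $i$ with $\nu\in K_{h_i}^\perp$ and $a\cdot h_i\ne\nu\cdot q(h_i)$. Summing over the layers gives
\begin{equation}\label{eq:fourier}
W_E(a,\nu,0)=2^{k+3}\,\one_{\{0\}}(\nu)-2\sum_{i\in I(a,\nu)}|K_{h_i}| .
\end{equation}
Let $\Lambda$ be a spectrum of $E$. After translating it, we may assume that $\Lambda_0=\Lambda\cap(G_0\times\{0\})$ has at least $2^k$ points. If $\Lambda$ is a subspace, no translation is needed, and $\Lambda_0$ is a subspace.

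By \eqref{eq:fourier} and the hypothesis, $W_E(a,0,0)>0$ for all $a$. So distinct points of $\Lambda_0$ have distinct second components, and $\Lambda_0=\{(\alpha(\lambda),\lambda,0):\lambda\in\F_2^k\}$ for some map $\alpha$. This map is linear if $\Lambda_0$ is a subspace. For $\nu\ne0$, orthogonality and \eqref{eq:fourier} force $I(\alpha(\lambda)+\alpha(\lambda+\nu),\nu)$ to be empty, which is \eqref{eq:constraint}. For $\nu=0$, \eqref{eq:constraint} is trivial.
\end{proof}

\begin{proposition}\label{prop:nine}
There is a spectral tile of $\F_2^9$ with $64$ elements that is not a linear tile.
\end{proposition}

\begin{proof}
Take $k=3$ and $q(x)=(x_2x_3,\,x_1x_3,\,x_1x_2)$, and let the $h_i$ be all eight vectors of $\F_2^3$. Here $\beta(h,x)$ is the cross product of $h$ and $x$, so $h\in K_h^\perp$ and $\sum_h|K_h|\le1+7\cdot4<32$. The tile $E$ of \eqref{eq:layers} is spectral by \cite[Corollary~3.4]{Kad26}. If it were a linear tile, it would have a subspace as a spectrum, and \eqref{eq:constraint} would hold for a linear map $\alpha$. Taking $\lambda=0$ and $\nu=h$ gives
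\[
\alpha(h)\cdot h=h\cdot q(h)=h_1h_2h_3\qquad\text{for all }h=(h_1,h_2,h_3)\in\F_2^3 .
\]
This is impossible, since the left side has degree at most two in $h$.
\end{proof}

\begin{proposition}\label{prop:eleven}
There is a tile of $\F_2^{11}$ with $128$ elements that is not spectral.
\end{proposition}

\begin{proof}
Take $k=4$ and $q(x)=(x_2x_3,\,x_1x_2,\,x_1x_3,\,x_1x_4)$. Use the eight vectors $h$ of Table~\ref{tab:layers}, whose last row stands for the four choices of $b,c\in\F_2$. The sizes $|K_h|$ add up to $2+3\cdot4+4\cdot8=46<64$.

\begin{table}[ht]
\centering
\caption{The eight layers of the tile of $\F_2^{11}$.}\label{tab:layers}
\small
\begin{tabular}{lllcl}
\toprule
$h$ & $q(h)$ & $\beta(h,x)$ & $|K_h|$ & $K_h^\perp$\\
\midrule
$(0,0,0,1)$ & $0$ & $(0,0,0,x_1)$ & $2$ & $\langle e_1,e_2,e_3\rangle$\\
$(0,1,0,0)$ & $0$ & $(x_3,x_1,0,0)$ & $4$ & $\langle e_3,e_4\rangle$\\
$(0,0,1,0)$ & $0$ & $(x_2,0,x_1,0)$ & $4$ & $\langle e_2,e_4\rangle$\\
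$(0,1,1,1)$ & $e_1$ & $(x_2+x_3,x_1,x_1,x_1)$ & $4$ & $\langle e_2+e_4,e_3+e_4\rangle$\\
$(1,b,c,0)$ & $(bc,b,c,0)$ & $(cx_2+bx_3,x_2+bx_1,x_3+cx_1,x_4)$ & $8$ & $\langle(1,c,b,0)\rangle$\\
\bottomrule
\end{tabular}
\end{table}

Suppose that the tile $E$ of \eqref{eq:layers} is spectral, and let $\alpha=(\alpha_1,\dots,\alpha_4)$ satisfy \eqref{eq:constraint}. The first three rows of the table say that $\alpha_4$ depends only on $\lambda_4$, that $\alpha_2$ depends only on $(\lambda_1,\lambda_2)$, and that $\alpha_3$ depends only on $(\lambda_1,\lambda_3)$. The fourth row says that $\alpha_2+\alpha_3+\alpha_4$ is invariant under translation by $e_2+e_4$ and by $e_3+e_4$. With $\varepsilon=\alpha_4(0)+\alpha_4(e_4)$, it follows that
\begin{equation}\label{eq:epsilon}
\alpha_2(\lambda)+\alpha_2(\lambda+e_2)=\alpha_3(\lambda)+\alpha_3(\lambda+e_3)=\varepsilon\qquad\text{for all }\lambda .
\end{equation}

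The last row says that translation by $(1,c,b,0)$ changes $\alpha_1+b\alpha_2+c\alpha_3$ by $bc$. Apply this around the cycle $p_0=0$, $p_1=e_1$, $p_2=e_3$, $p_3=e_1+e_2$:
\begin{align*}
\alpha_1(p_0)+\alpha_1(p_1)&=0,\\
(\alpha_1+\alpha_2)(p_1)+(\alpha_1+\alpha_2)(p_2)&=0,\\
(\alpha_1+\alpha_2+\alpha_3)(p_2)+(\alpha_1+\alpha_2+\alpha_3)(p_3)&=1,\\
(\alpha_1+\alpha_3)(p_3)+(\alpha_1+\alpha_3)(p_0)&=0 .
\end{align*}
The sum of these four equations is
\[
\bigl(\alpha_2(p_1)+\alpha_2(p_3)\bigr)+\bigl(\alpha_3(p_0)+\alpha_3(p_2)\bigr)=1 .
\]
Since $p_1+p_3=e_2$ and $p_0+p_2=e_3$, the left side equals $\varepsilon+\varepsilon=0$ by \eqref{eq:epsilon}. This contradiction shows that $E$ has no spectrum.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (3) implies (2) trivially, and it implies (1) by Lemma~\ref{lem:basic}(1). For $d\le8$, (2) implies (3) by Proposition~\ref{prop:forward}.

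Let $E$ be spectral and $d\le8$. By Lemma~\ref{lem:basic}(2) we may take $d=8$, and by Proposition~\ref{prop:size}, $|E|$ is a power of two. That $E$ is a linear tile follows from Lemma~\ref{lem:small} if $|E|\le4$, from Corollary~\ref{cor:sixteen} if $|E|\in\{8,16\}$, from Theorem~\ref{thm:thirtytwo} if $|E|=32$, and from Theorem~\ref{thm:quarter} if $|E|\ge64$.

For $d\ge9$, place the set of Proposition~\ref{prop:nine} in a nine-dimensional subspace of $\F_2^d$ and use Lemma~\ref{lem:basic}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tiles}]
The first assertion is contained in Proposition~\ref{prop:forward}. The second follows from Proposition~\ref{prop:eleven} and Lemma~\ref{lem:basic}(2).
\end{proof}

\begin{remark}\label{rem:open}
Together with the example of \cite{FS20}, the two theorems give the following picture for $\F_2^d$.
\begin{center}
\begin{tabular}{lccc}
\toprule
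implication & true & open & false\\
\midrule
spectral $\Rightarrow$ tile & $d\le8$ & $d=9$ & $d\ge10$\\
tile $\Rightarrow$ spectral & $d\le9$ & $d=10$ & $d\ge11$\\
\bottomrule
\end{tabular}
\end{center}
By Theorem~\ref{thm:quarter}, Lemma~\ref{lem:small}, Proposition~\ref{prop:size} and Corollary~\ref{cor:sixteen}, a counterexample to Fuglede's conjecture in $\F_2^9$ would be a spectral set with $32$, $48$ or $64$ elements. We have not been able to exclude these sizes. Proposition~\ref{prop:nine} shows that a proof for size $64$ would have to produce complements that are not subspaces.
\end{remark}

\end{document}
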